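\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amssymb,amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exm}[theorem]{Example}
\newenvironment{example}{\begin{exm}\em}{\end{exm}}

\newcommand\V{\bigvee}
\newcommand\Max{\operatorname{Max}}
\newcommand\st{\mid}
\newcommand\dn{{\downarrow}}
\newcommand\ipi{\mathcal I}
\newcommand\ppi{\mathcal P}
\newcommand\lcc{\operatorname{{\mathcal L}^{\vee}}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Pseudogroups and localic projections\\ beyond stably Gelfand quantales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace*{-1cm}
\begin{abstract}
We attach a pseudogroup to each projection of an arbitrary involutive quantale, extending Resende's construction for stably Gelfand quantales, and prove that in a locally Gelfand quantal frame it contains all the partial units. It follows that the quantales of \'etale groupoids are exactly the unital locally Gelfand quantal frames that are covered by their partial units. The word ``locally'' can be deleted for finite quantales, but not in general. We also determine which projections are localic. In particular, a sub-C*-algebra $B\subset A$ is a localic projection of $\Max A$ if and only if the algebra spanned by its slices lies between the corresponding full and reduced crossed products.
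\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Call an element $a$ of an involutive quantale $Q$ \emph{regular} if $aa^*a=a$, and a \emph{projection} if $a^2=a=a^*$. Several classes of quantales are defined by asking that certain elements be regular. The quantale $Q$ is \emph{Gelfand} if $a$ is regular whenever $a1\le a$. It is \emph{locally Gelfand} if $a$ is regular whenever $a\le p$ and $ap\le a$ for some projection $p$. It is \emph{stably Gelfand} if $a$ is regular whenever $aa^*a\le a$. For unital quantales we have
\[
\text{stably Gelfand}\ \Longrightarrow\ \text{locally Gelfand}\ \Longrightarrow\ \text{Gelfand}\;.
\]
The two stronger conditions come from the theory of sheaves on quantales. The local one goes back to Mulvey and Ramos; see~\cite{GSQS} for that theory and its history.

Resende~\cite[Theorem 2.3]{SGQ} proved that the partial units relative to a projection $b$ of a stably Gelfand quantale form a pseudogroup $\ipi_b(Q)$, that is, a complete and infinitely distributive inverse semigroup. From this he deduced that the inverse quantal frames, which are the quantales of localic \'etale groupoids~\cite{Re07}, coincide with the unital stably Gelfand quantal frames in which the partial units have join $1$ \cite[Corollary 5.2]{SGQ}. This description is used in~\cite{QR} and serves as the definition in~\cite{Re20}. We know of no later weakening of it.

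The purpose of this paper is to find out how much of the stably Gelfand law these results need. None of it is needed in order to obtain a pseudogroup: every projection of every involutive quantale determines one, which is $\ipi_b(Q)$ in the stably Gelfand case (Theorem~\ref{thm:general}). The real question is when it contains all the partial units. Our main result is that in a quantal frame the local Gelfand law suffices (Theorem~\ref{thm:main}). The stably Gelfand law applies to a partial unit $s$ directly, whereas the local law only bounds $s$ by a join of words in $s$ and $s^*$, and the proof consists of analysing these words. As an application (Theorem~\ref{thm:iqf}), a unital involutive quantale $Q$ is an inverse quantal frame if and only if
\begin{enumerate}
\item $Q$ is locally Gelfand;
\item $Q$ is a quantal frame;
\item the join of the partial units of $Q$ is $1$.
\end{enumerate}
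One would like to put ``Gelfand'' in the first condition. This is possible for finite quantales (Theorem~\ref{thm:finite}), but it is false in general, even if $\dn e$ is also assumed to be Gelfand (Example~\ref{ex:bruck}). Nor can the frame law be removed from the main result (Example~\ref{ex:seven}).

A second theme of~\cite{SGQ} is whether $b$ is \emph{localic}, meaning that the quantale of its groupoid embeds into $Q$. This is shown there when $Q$ is a frame, which leaves out the motivating example, the quantale $\Max A$ of closed subspaces of a C*-algebra $A$. We give a necessary and sufficient condition (Theorem~\ref{thm:localic}) and work out its meaning in $\Max A$. A subalgebra is localic exactly when the canonical weak conditional expectation of Buss, Exel and Meyer~\cite{BEM} is well defined and bounded on the span of its slices (Theorem~\ref{thm:cstar}). In the work of Exel~\cite{Exel97,Exel11} and of Kwa\'sniewski and Meyer~\cite{KM20,KM26} on gradings and Cartan subalgebras, the existence of an expectation is part of the definitions. Here it is deduced from a lattice condition, and this leads to a description of Cartan subalgebras in terms of $\Max A$ alone (Corollary~\ref{cor:cartan}).

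We assume familiarity with the basic facts about inverse semigroups~\cite{Lawson} and about their relation to quantales~\cite{Re07}. C*-algebras appear only in the last section.

\section{Pseudogroups from projections}

\paragraph{Corners and partial units.}
If $Q$ is a unital involutive quantale with unit $e$, its set of \emph{partial units} is
\[
\ipi(Q)=\{s\in Q\st s^*s\le e,\ ss^*\le e\}\;.
\]
This is a downwards closed submonoid of $Q$, stable under the involution, and $ss^*s\le s$ for all $s\in\ipi(Q)$. If $t$ is regular and $t\le s$ then $t\le ss^*s$. In particular, a partial unit which is a join of regular elements is regular.

Now let $b$ be a projection of any involutive quantale $Q$. The \emph{corner}
\[
Q_b=\{a\in Q\st ba=a=ab\}
\]
is an involutive subquantale with unit $b$, and we put $\ipi_b(Q)=\ipi(Q_b)$. In~\cite{SGQ} only the inequalities $bs\le s$ and $sb\le s$ are imposed on a partial unit $s$. This makes no difference if $b=e$. It also makes none if $Q$ is stably Gelfand, for then $ss^*s\le sb\le s$ forces $s=ss^*s=sb$, and likewise $s=bs$. In general the equalities are necessary for regularity, and they are not automatic (Example~\ref{ex:chain}).

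\begin{lemma}\label{lem:corner}
If $Q$ is locally Gelfand then so is $Q_b$. If $Q$ is a quantal frame then so is $Q_b$.
\end{lemma}

\begin{proof}
The first assertion holds because the projections of $Q_b$ are projections of $Q$. For the second, the meet of $x$ and $y$ in $Q_b$ is $b(x\wedge y)b$, and this expression preserves joins in $y$ if $Q$ is a frame.
\end{proof}

\begin{lemma}\label{lem:base}
Let $Q$ be a unital involutive quantale such that $x\le xx^*x$ for all $x\le e$. Then $x^*=x$ and $xy=x\wedge y$ for all $x,y\le e$.
\end{lemma}

\begin{proof}
From $x\le xx^*x\le x^*$ we get $x=x^*$, and then $x\le x^3\le x^2\le x$. Hence $x\wedge y=(x\wedge y)^2\le xy\le x\wedge y$.
\end{proof}

\paragraph{Arbitrary involutive quantales.}
Let $Z_b$ be the set of projections $f\in Q_b$ with $f\le b$ that commute with every $x\in Q_b$ such that $x\le b$, and let
\[
\ppi_b(Q)=\{s\in\ipi_b(Q)\st ss^*s=s,\ s^*s\in Z_b,\ ss^*\in Z_b\}\;.
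\]
The following proof adapts that of \cite[Theorem 2.3]{SGQ}, with centrality in place of the Gelfand law.

\begin{theorem}\label{thm:general}
Let $b$ be a projection of an involutive quantale $Q$.
\begin{enumerate}
\item $\ppi_b(Q)$ is a pseudogroup with set of idempotents $Z_b$. Its product, inverses, natural order and compatible joins are the product, involution, order and joins of $Q$.
\item $\ppi_b(Q)=\ipi_b(Q)$ if and only if every element of $\ipi_b(Q)$ is regular. This is the case if $Q$ is stably Gelfand.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to $Q_b$, we may assume that $b=e$. Write $Z=Z_e$ and $\ppi=\ppi_e(Q)$. The set $Z$ is closed under products and joins, and $Z\subset\ppi$.

Let $s\in\ppi$ and $f\in Z$. Then $s^*fs\le e$ is a projection, because $f$ commutes with $ss^*$. For $x\le e$ we have $sxs^*\le e$, and so
\[
s^*fs\,x=s^*fs\,x\,s^*s=s^*(sxs^*)fs=x\,s^*s\,s^*fs=x\,s^*fs\;.
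\]
Hence $s^*fs\in Z$. For $s,t\in\ppi$ it follows that $(st)^*st$ and $st(st)^*$ lie in $Z$. Moreover $st(st)^*st=s(tt^*)(s^*s)t=s(s^*s)(tt^*)t=st$, so $st\in\ppi$. If $f\in\ppi$ is idempotent then $f=ff^*f=(ff^*)(f^*f)\in Z$. Thus $\ppi$ is a regular semigroup whose idempotents commute, that is, an inverse semigroup, and $s^{-1}=s^*$.

If $s\le t$ in $Q$, with $s,t\in\ppi$, then $s=ss^*s\le ts^*s\le tt^*s\le s$, so $s=ts^*s$. Conversely $tf\le t$ for $f\in Z$, so the two orders agree. Let $X\subset\ppi$ be compatible, and let $u=\V X$ in $Q$. Both $u^*u$ and $uu^*$ are joins of elements of $Z$, and $u$ is a join of regular elements, so $u\in\ppi$. Distributivity is inherited from $Q$. This proves 1.

If all the partial units are regular then $Z=\dn e$ by Lemma~\ref{lem:base}, so $\ppi=\ipi(Q)$. The rest of 2 is clear.
\end{proof}

\paragraph{Locally Gelfand quantal frames.}
Let $Q$ be unital and $s\in\ipi(Q)$. Put $s^0=e$ and $s^{-n}=(s^*)^n$ for $n>0$. For all $i,j\in\mathbb Z$ and $n>0$ we have
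\begin{equation}\label{eq:powers}
s^is^j\le s^{i+j}\;,\qquad s^{-n}s^n\le s^*s\;,\qquad s^ns^{-n}\le ss^*\;.
\end{equation}
Hence $\gen s=\V_{k\in\mathbb Z}s^k$ is a projection. We shall use only the following condition:
\begin{equation}\label{eq:G}
s\le s\gen s\,s^*s\,\gen s\qquad\text{for all }s\in\ipi(Q)\;.
\end{equation}
It holds if $Q$ is locally Gelfand. Indeed, $a=s\gen s$ satisfies $s\le a\le\gen s$ and $a\gen s=a$, and the right hand side of \eqref{eq:G} is $aa^*a$.

If $x\le e$ then $\gen x=e$, so \eqref{eq:G} implies the hypothesis of Lemma~\ref{lem:base}. The next lemma deals with the periodic parts of a partial unit.

\begin{lemma}\label{lem:periodic}
Let $Q$ be a unital involutive quantal frame satisfying \eqref{eq:G}. Then $s\wedge s^k$ is regular for all $s\in\ipi(Q)$ and all integers $k\ne1$.
\end{lemma}

\begin{proof}
We use induction on $n=|k-1|$, for all $s$ simultaneously. Put $t=s\wedge s^k$ and $h=e\wedge s^{k-1}$. By Lemma~\ref{lem:base}, $h$ is a projection, so $h=e\wedge s^n=e\wedge s^{-n}$. From \eqref{eq:powers} we obtain
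\[
t^*t\le e\wedge s^*s^k\le h\;,\qquad sh\le s\wedge ss^{k-1}\le t\;,\qquad h=hh\le s^{-n}s^n\le s^*s\;.
\]
The last two inequalities give $t^*t\ge hs^*sh=h$, so $t^*t=h$. Symmetrically, $hs\le t$ and $tt^*=h$.

Put $u=tt^*t=th=ht$. Since $sh=shh\le th\le sh$, we have $u=sh$, and symmetrically $u=hs$. Hence $u^n=s^nh$. Now $s^nh\le s^ns^{-n}\le e$, and so
\[
h=hh\le s^nh=(s^nh)h\le h\;.
\]
Thus $u^n=h$. Also $u^*u=uu^*=h$ and $uh=hu=u$. So $\{u,u^2,\dots,u^n\}$ is a group with identity $h$, in which $u^*$ is the inverse of $u$.

The projection $h$ commutes with $t$ and $t^*$, and $t^jh=u^jh$ lies in this group for every $j\in\mathbb Z$. Applying \eqref{eq:G} to $t$ we get
\[
t\le t\gen t\,h\,\gen t\le\gen t\,h=u\vee u^2\vee\dots\vee u^n\;.
\]
By distributivity, and because $u\le t$,
\[
t\le u\vee\V_{j=2}^n(t\wedge t^j)\;.
\]
For $2\le j\le n$ the element $t\wedge t^j$ is regular by the induction hypothesis, so it lies below $tt^*t=u$. (For $n=1$ there are no such terms.) Therefore $t=u$.
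\end{proof}

\begin{theorem}\label{thm:criterion}
Let $Q$ be a unital involutive quantal frame. Every partial unit of $Q$ is regular if and only if \eqref{eq:G} holds.
\end{theorem}

\begin{proof}
Necessity follows from $e\le\gen s$. Assume \eqref{eq:G} and let $s\in\ipi(Q)$. By the frame law,
\[
s=\V_{i,j\in\mathbb Z}s\wedge w_{ij}\;,\qquad\text{where }w_{ij}=s\,s^i\,s^*s\,s^j\;.
\]
We bound each term, using \eqref{eq:powers}.
\begin{itemize}
\item If $i+j\ne0$ then $s\wedge w_{ij}\le s\wedge s^{1+i+j}\le ss^*s$, by Lemma~\ref{lem:periodic}.
\item If $j=-i$ and $i\le0$ then $w_{ij}=s\,s^{i-1}s^{1-i}\le ss^*s$.
\item If $j=-i$ and $i>0$ then $w_{ij}\le s\,s^is^{-i}\le sss^*$.
\end{itemize}
Hence every partial unit $s$ satisfies
\begin{equation}\label{eq:half}
s\le ss^*s\vee sss^*\;.
\end{equation}
Apply this to $s^*$ and take involutes. The result is $s\le ss^*s\vee t$, where $t=s^*ss$. Now $t\le s$ and $tt^*=(s^*s)(ss^*)(s^*s)\le s^*s$. So \eqref{eq:half}, applied to $t$, gives
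\[
t\le tt^*t\vee t(tt^*)\le ss^*s\;.
\]
We conclude that $s\le ss^*s$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ be a locally Gelfand quantal frame and let $b\in Q$ be a projection. Then every element of $\ipi_b(Q)$ is regular, and $\ipi_b(Q)=\ppi_b(Q)$ is a pseudogroup.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:corner}, $Q_b$ is a unital locally Gelfand quantal frame, so it satisfies \eqref{eq:G}. Apply Theorems~\ref{thm:criterion} and~\ref{thm:general}.
\end{proof}

\section{Examples}

\paragraph{The Gelfand law is not enough.}
If an involutive monoid has no proper ideals then all of its right ideals are regular as subsets. We combine this observation with Bruck's embedding of a monoid into a simple one \cite[Section 5.6]{Howie}.

\begin{example}\label{ex:bruck}
Let $\{\eps,n,z\}$ be the commutative monoid with identity $\eps$, zero $z$, and $n^2=z$. Its Bruck extension is the monoid $M=\mathbb N\times\{\eps,n,z\}\times\mathbb N$, with identity $(0,\eps,0)$ and product
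\[
(i,x,j)(k,y,l)=\begin{cases}(i,x,l+j-k)&\text{if }j>k\;,\\ (i,xy,l)&\text{if }j=k\;,\\ (i+k-j,y,l)&\text{if }j<k\;.\end{cases}
\]
It has the involution $(i,x,j)^*=(j,x,i)$. The set $F=\{(i,x,i)\st x\ne n\}$ is a submonoid consisting of self-adjoint idempotents. For $m=(k,y,l)$ we have $m^*m=(l,y^2,l)\in F$ and
\[
Fm=mF=\{(k,y,l),(k,z,l)\}\cup\{(k+d,x,l+d)\st d>0,\ x\ne n\}\;.
\]
Let $Q$ consist of the subsets $a\subset M$ such that $Fa\subset a$, with pointwise product and involution. It is closed under unions and intersections, so it is an involutive quantal frame, with unit $e=F$. Every element of $\dn e$ is a projection, so $\dn e$ is Gelfand. Each $Fm$ is a partial unit, so the partial units cover $Q$.

To see that $Q$ is Gelfand, let $aM\subset a$ and $m=(k,y,l)\in a$. With $\alpha=(0,\eps,l+1)$, the product $\alpha\,m^*m\,\alpha^*$ is the identity of $M$. Hence $m=(m\alpha)m^*(m\alpha^*)\in aa^*a$, and so $aa^*a=a$.

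However, let $m=(0,n,0)$ and $s=Fm$. For all $t\in Q$ we have $sts=mtm$, and this set does not contain $m$ because $nyn=z$ for every $y$. So $\ipi(Q)$ is not an inverse semigroup, and $Q$ is not an inverse quantal frame.
\end{example}

\paragraph{Finite examples.}
By adjoining a \emph{twin} of an element $r$ to a semigroup we mean adding a new element, which is replaced by $r$ whenever it occurs in a product. The result is again a semigroup. The first example shows that Theorem~\ref{thm:main} needs the frame law.

\begin{example}\label{ex:seven}
Start with the group $\{f,r\}$ with identity $f$. Adjoin a twin $s$ of $r$ and then a new identity $\eps$, obtaining a commutative monoid $M$. Call $X\subset M$ closed if
\[
\eps\in X\Rightarrow f\in X\;,\qquad s\in X\Rightarrow r\in X\;,\qquad f,r\in X\Rightarrow s\in X\;.
\]
If $X$ is closed then so is $\{x\st mx\in X\}$ for each $m\in M$. The closed sets therefore form a quotient $Q$ of the quantale of subsets of $M$, and we give it the trivial involution. Its elements are
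\[
\emptyset\;,\quad\{f\}\;,\quad e=\{\eps,f\}\;,\quad\{r\}\;,\quad a=\{r,s\}\;,\quad\{f,r,s\}\;,\quad M\;.
\]
All of them except $a$ are regular, and $ap\not\le a$ for every $p\ge a$. So $Q$ is locally Gelfand. But $a$ is a partial unit and $axa\ne a$ for all $x$, so $\ipi(Q)$ is not an inverse semigroup. For later use, note that every element of $Q$ is a join of partial units and that $e\wedge(-)$ preserves joins.
\end{example}

Next we check that Theorem~\ref{thm:main} applies to more quantal frames than the stably Gelfand ones.

\begin{example}\label{ex:strict}
Take the involutive semigroup formed by the $2\times2$ matrix units $e_{ij}$ and the zero matrix, which we call $\omega$. Adjoin twins $c$ and $c^*$ of $e_{21}$ and $e_{12}$, and then an identity $\eps$. Order this monoid by $e_{21}<c$ and $e_{12}<c^*$, with $\omega$ as the \emph{greatest} element. Its downwards closed subsets form a unital involutive quantal frame $Q$.

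A projection other than $1$ omits $\omega$, so it is contained in $\{\eps,e_{11}\}$ or in $\{\eps,e_{22}\}$, and everything below it is a projection. The only elements with $a1\le a$ are $0$ and $1$. Hence $Q$ is locally Gelfand. It is not stably Gelfand, since $a=\{e_{21},c\}$ satisfies $aa^*a=\{e_{21}\}<a$.
\end{example}

\begin{example}\label{ex:chain}
On the chain $0<b<s<1$, with trivial involution, put $xy=b$ for $x,y\in\{b,s\}$ and $1x=x1=1$ for $x\ne0$. This is a locally Gelfand quantal frame. We have $s^*s=ss^*=b$ and $bs=sb<s$, and $s$ is not regular. This is why $\ipi_b(Q)$ was defined inside $Q_b$.
\end{example}

\section{Localic projections}

For a pseudogroup $S$, let $\lcc(S)$ be the set of downwards closed subsets of $S$ that are closed under compatible joins. We recall from~\cite{Re07} (see also \cite[Section 4]{SGQ}) that $\lcc(S)$ is an inverse quantal frame, that it is the quantale of the \'etale groupoid of $S$, and that every inverse quantal frame is isomorphic to one of this form. Furthermore, any mapping from $S$ to an involutive quantale that preserves products, involution and compatible joins extends along $s\mapsto\dn s$ to a homomorphism on $\lcc(S)$.

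By Theorem~\ref{thm:general}, each projection $b$ of an involutive quantale $Q$ thus determines an \'etale groupoid and a homomorphism
\[
\varphi_b:\lcc(\ppi_b(Q))\to Q\;,\qquad\varphi_b(J)=\V J\;.
\]
We call $b$ \emph{localic} if $\varphi_b$ is injective. For stably Gelfand quantales this agrees with the terminology of~\cite{SGQ}, by Theorem~4.2 there.

\begin{theorem}\label{thm:localic}
Let $b$ be a projection of an involutive quantale $Q$, and suppose that every element of $\ipi_b(Q)$ is regular. Then $b$ is localic if and only if, with meets taken in $Q_b$,
\begin{equation}\label{eq:dist}
b\wedge\V X=\V_{s\in X}(b\wedge s)\qquad\text{for all }X\subset\ipi_b(Q)\;.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $b=e$. Write $S=\ipi(Q)$.

Assume \eqref{eq:dist}, and let $J\in\lcc(S)$ and $t\in S$ be such that $t\le\V J$. Then $t^*t\le e\wedge\V_{s\in J}t^*s$, and so
\[
t=tt^*t\le\V_{s\in J}t(e\wedge t^*s)\le\V_{s\in J}(t\wedge s)\;.
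\]
The elements $t\wedge s$ belong to $J$, and they are compatible because they lie below $t$. Hence $t\in J$. This shows that $J=\{t\in S\st t\le\V J\}$, so $\varphi_e$ is injective.

Conversely, assume that $\varphi_e$ is injective, and let $X\subset S$ and $h=e\wedge\V X$. An injective join preserving mapping reflects the order, so $\dn h\subset\V_{s\in X}\dn s$ in $\lcc(S)$. Since $\lcc(S)$ is a frame, $\dn h=\V_{s\in X}\dn(h\wedge s)$. Applying $\varphi_e$ we obtain $h\le\V_{s\in X}(e\wedge s)$. The reverse inequality is trivial.
\end{proof}

\begin{corollary}
Every projection of a locally Gelfand quantal frame is localic.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:corner} with Theorems~\ref{thm:main} and~\ref{thm:localic}.
\end{proof}

\section{Axioms for inverse quantal frames}

We can now weaken either the stably Gelfand law or the frame law in \cite[Corollary 5.2]{SGQ}.

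\begin{theorem}\label{thm:iqf}
For a unital involutive quantale $Q$ the following conditions are equivalent:
\begin{enumerate}
\item $Q$ is an inverse quantal frame;
\item $Q$ is a locally Gelfand quantal frame and $\V\ipi(Q)=1$;
\item $Q$ is a quantal frame satisfying \eqref{eq:G} and $\V\ipi(Q)=1$;
\item $Q$ is stably Gelfand, each of its elements is a join of partial units, and $e\wedge(-)$ preserves joins.
\end{enumerate}
\end{theorem}

\begin{proof}
An inverse quantal frame is a frame, each of its elements is a join of partial units, and it satisfies $a\le aa^*a$ for all $a$ \cite{Re07}. So 1 implies 2 and 4. We have seen that 2 implies 3.

Assume 3 or 4. In both cases the partial units are regular, in the first case by Theorem~\ref{thm:criterion}. In both cases \eqref{eq:dist} holds for $b=e$, so $\varphi_e$ is injective. Finally, every $a\in Q$ is a join of partial units, in the first case because $a=\V_{s\in\ipi(Q)}a\wedge s$. So $\varphi_e$ is also surjective, and $Q\cong\lcc(\ipi(Q))$.
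\end{proof}

The two weakenings cannot be combined: by Example~\ref{ex:seven}, ``stably'' cannot be replaced by ``locally'' in 4. By Example~\ref{ex:bruck}, ``locally'' cannot be deleted from 2. Any example of the latter kind has to be infinite:

\begin{theorem}\label{thm:finite}
A finite unital Gelfand quantal frame $Q$ with $\V\ipi(Q)=1$ is an inverse quantal frame.
\end{theorem}

\begin{proof}
Write $S=\ipi(Q)$. By Theorem~\ref{thm:iqf} it suffices to show that all the partial units are regular. As $Q$ is a finite distributive lattice, we need only consider a join-prime $t\in S$. Among the elements $w\in tS$ with $t\le w$, choose one for which the ideal $SwS$ has the least size. The Gelfand law for $w1$ gives
\[
t\le w1=w1w^*w1=\V_{x,y\in S}wxw^*wy\;,
\]
so $t\le w'=wxw^*wy$ for some $x,y\in S$. By minimality $Sw'S=SwS$, and hence $w=\alpha w^*w\beta$ for some $\alpha,\beta\in S$. Iterating, $w=(\alpha w^*)^nw\beta^n$ for all $n\ge1$. Choose $n$ so that $(\alpha w^*)^n$ is idempotent. Then $w=(\alpha w^*)^nw$, so $w=vh$ with $v\in S$ and $h=w^*w$.

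Now $h=hv^*vh\le h^2\le h$, and so $ww^*w=vh^2=w$. Since $w\in tS$ we have $ww^*\le tt^*$. Therefore $w=ww^*w\le tt^*w\le tw^*w\le t$, and $t=w$ is regular.
\end{proof}

\section{Localic sub-C*-algebras}

\paragraph{Slices.}
Let $A$ be a C*-algebra. The quantale $\Max A$ consists of the closed subspaces of $A$, with products and joins given by closed linear spans. It is stably Gelfand \cite[Theorem 2.1]{QFB}, and its projections are the sub-C*-algebras $B\subset A$. The elements of $S=\ipi_B(\Max A)$ are called \emph{slices}, following~\cite{Exel11}. Their join $A_B$ is a C*-algebra containing $B$. Ideals will be closed and two-sided, and from now on $1$ denotes an identity element.

If $M$ is a slice then $B\cap M$ is an ideal of $B$, and $M(B\cap M)\subset M\cap MM^*\subset B\cap M$. By Theorem~\ref{thm:localic}, $B$ is localic if and only if
\begin{equation}\label{eq:cdist}
B\cap\V X=\V_{M\in X}(B\cap M)\qquad\text{for all }X\subset S\;.
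\end{equation}
We regard biduals of subalgebras as contained in $A^{**}$. For an ideal $I$ of $B$, let $z_I$ be the unit of $I^{**}$. It is a central projection of $B^{**}$, and it is the weak* limit of any approximate unit of $I$. Thus $mz_{B\cap M}\in(B\cap M)^{**}$ for $m\in M\in S$.

\paragraph{Automatic continuity.}
A \emph{grading} of a C*-algebra $C$ by an inverse monoid $\Sigma$ is a family of closed subspaces $C_s$ with dense sum, such that $C_sC_t\subset C_{st}$, $C_s^*=C_{s^{-1}}$, and $C_s\subset C_t$ for $s\le t$ \cite{KM20}. Since $C_s^*C_s$ and $C_sC_s^*$ lie in $C_1$, an approximate unit of $C_1$ is one for $C$. For instance, the slices grade $A_B$ by $S$. The positivity argument in the next proof is the usual one for extending a positive definite function by zero from a subgroup.

\begin{lemma}\label{lem:auto}
Let $C$ be graded by $\Sigma$, and let $T\subset\Sigma$ be an upwards closed inverse submonoid. Put $D=\V_{s\in T}C_s$ and $N=\V_{s\notin T}C_s$. Then $K=D\cap N$ is an ideal of the C*-algebra $D$, and
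\[
\|d+K\|\le\|d+n\|\qquad\text{for all }d\in D,\ n\in N\;.
\]
\end{lemma}

\begin{proof}
If $t\in T$ and $ts\in T$ then $s\ge t^{-1}ts\in T$, so $s\in T$. Hence $DN\subset N$. As $N^*=N$, also $ND\subset N$, and so $K$ is an ideal of $D$.

Let $\phi$ be a bounded functional on $C$ that vanishes on $N$. We claim that $\|\phi\|=\|\phi|_D\|$. Extend all functionals normally to the biduals. By the polar decomposition \cite[Theorem III.4.2]{Takesaki}, there is a partial isometry $v\in D^{**}$ such that $\psi=\phi(v\,\cdot)$ is positive on $D$ and $\phi=\psi(v^*\cdot)$ on $D$. Since $v$ and $v^*$ are weak* limits of elements of $D$, both $\psi$ and $\psi(v^*\cdot)$ vanish on $N$. As $D+N$ is dense, $\phi=\psi(v^*\cdot)$ on all of $C$.

We show that $\psi$ is positive on $C$. Let $a=\sum_jm_j$ be a finite sum with $m_j\in C_{s_j}$, and write $j\sim k$ if $s_j^{-1}s_k\in T$. This relation is symmetric. It is transitive because $s_j^{-1}s_ks_k^{-1}s_l\le s_j^{-1}s_l$. So it is an equivalence relation on a subset of the indices, and for each class $\gamma$ we put $a_\gamma=\sum_{j\in\gamma}m_j$. Then $a_\gamma^*a_\gamma$ is a positive element of $D$, whereas $m_j^*m_k\in N$ if $j\not\sim k$. Hence
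\[
\psi(a^*a)=\sum_\gamma\psi(a_\gamma^*a_\gamma)\ge0\;,
\]
and $\psi$ is positive by density. Since $D$ contains an approximate unit of $C$, we obtain $\|\phi\|\le\|\psi\|=\|\psi|_D\|\le\|\phi|_D\|$. This proves the claim.

The claim says that the adjoint of the natural map $D\to C/N$ is an isometry. So this map sends the open unit ball onto the open unit ball \cite[Theorem 4.13]{Rudin}, and the induced map $D/K\to C/N$ is isometric.
\end{proof}

Exel calls a grading by a group \emph{topological} if there is a bounded projection onto $C_1$ that vanishes on the other $C_g$. He shows that such a projection is a conditional expectation \cite[Theorem 3.3]{Exel97}. Not all gradings are topological (see \cite[Example 2]{Raeburn}). Taking $T=\{1\}$ above, we find that the obvious obstruction is the only one:

\begin{corollary}
A grading of a C*-algebra $C$ by a group is topological if and only if $C_1\cap\V_{g\ne1}C_g=0$. \qed
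\end{corollary}

We need the following facts from~\cite{BEM}, in the form given in \cite[Section 2.2]{KM20}. The slices define an action of $S$ on $B$ by Hilbert bimodules. Its full crossed product $B\rtimes S$ is spanned by copies of the slices, and there is a surjective $*$-homomorphism $\pi:B\rtimes S\to A_B$ which is the identity on each of them. There is a contraction $E_0:B\rtimes S\to B^{**}$ given on each slice $M$ by $m\mapsto mz_{B\cap M}$. The largest ideal contained in $\ker E_0$ is $\{y\st E_0(y^*y)=0\}$, and the quotient by this ideal is the reduced crossed product $B\rtimes_{\rm r}S$.

\begin{theorem}\label{thm:cstar}
For any sub-C*-algebra $B\subset A$ the following conditions are equivalent:
\begin{enumerate}
\item $B$ is a localic projection of $\Max A$;
\item there is a linear contraction $E:A_B\to B^{**}$ such that $E(m)=mz_{B\cap M}$ for all $m\in M\in S$;
\item the quotient map $B\rtimes S\to B\rtimes_{\rm r}S$ factors through $\pi:B\rtimes S\to A_B$.
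\end{enumerate}
\end{theorem}

\begin{proof}
Conditions 2 and 3 both say that $\ker\pi\subset\ker E_0$.

Assume 2. Let $X\subset S$, let $I=\V_{M\in X}(B\cap M)$, and let $c\in B\cap\V X$. Then $c=E(c)\in B\cap I^{**}=I$. So \eqref{eq:cdist} holds, and 1 follows.

Assume 1. For a primitive ideal $P$ of $B$ put
\[
T_P=\{M\in S\st B\cap M\not\subset P\}\;,\qquad N_P=\V(S\setminus T_P)\;.
\]
Since $P$ is prime and $(B\cap M)(B\cap L)\subset B\cap ML$, the set $T_P$ is an upwards closed inverse submonoid of $S$. Let $D$ and $K$ be the corresponding algebras of Lemma~\ref{lem:auto}. By \eqref{eq:cdist} we have $B\cap K=B\cap N_P\subset P$. The $*$-homomorphism $B/(B\cap K)\to D/K$ is injective, hence isometric, and so the lemma gives
\begin{equation}\label{eq:prim}
\|c+P\|\le\|c+K\|\le\|c+n\|\qquad\text{for all }c\in B,\ n\in N_P\;.
\end{equation}

Let $a=\sum_{j=1}^km_j$ with $m_j\in M_j\in S$. Put $I_j=B\cap M_j$ and $x=\sum_jm_jz_{I_j}\in B^{**}$. It suffices to prove that $\|x\|\le\|a\|$, for then $a\mapsto x$ is well defined and extends to the required contraction.

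For $J\subset\{1,\dots,k\}$ let $I=B\cap\bigcap_{j\in J}I_j$ and $I'=\V_{j\notin J}I_j$, and let $z=z_I(1-z_{I'})$. As $J$ varies, the elements $z$ are orthogonal central projections whose sum is the unit of $B^{**}$. So it is enough to show that $\|xz\|\le\|a\|$ for each $J$. Let $u\in I$ with $\|u\|\le1$, and put $c=\sum_{j\in J}m_ju$. Then $c\in B$ and $xuz=cz$. If $P\supset I'$ is primitive then $M_j\notin T_P$ for all $j\notin J$, so $au-c\in N_P$. By \eqref{eq:prim},
\[
\|xuz\|\le\|c(1-z_{I'})\|=\|c+I'\|=\sup_{P\supset I'}\|c+P\|\le\|au\|\le\|a\|\;.
\]
Letting $u$ run through an approximate unit of $I$ we obtain $\|xz\|\le\|a\|$.
\end{proof}

\paragraph{Cartan subalgebras.}
Following Exel~\cite{Exel11}, a \emph{virtual commutant} is a bounded $B$-bimodule map from an ideal of $B$ to $A$, and it is \emph{trivial} if its image lies in $B$. The subalgebra $B$, which need not be commutative, is \emph{Cartan} if the following hold: $B$ contains an approximate unit of $A$; the normalizers of $B$ span a dense subspace of $A$; all virtual commutants are trivial; and there is a faithful conditional expectation $A\to B$. The second half of the next proof follows the idea by which Exel proves that this expectation is unique.

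\begin{theorem}\label{thm:virtual}
If $B$ is localic then all its virtual commutants are trivial. The converse holds if there is a conditional expectation $F:A\to B$, and in that case $F(M)\subset M$ for every slice $M$.
\end{theorem}

\begin{proof}
Let $B$ be localic and let $\theta:I\to A$ be a virtual commutant. The set
\[
C=\{c\in A^{**}\st cx=xc\in A\text{ for all }x\in I\}
\]
is a unital C*-algebra. If $(u_\lambda)$ is an approximate unit of $I$, any weak* cluster point $c$ of $(\theta(u_\lambda))$ satisfies $\theta(x)=cx=xc$ for all $x\in I$, so it lies in $C$. Hence it suffices to show that $cI\subset B$ for all $c\in C$.

Let $u\in C$ be unitary with $\|1-u\|<1$. Then $M=uI$ is a slice with $M^*M=I$, and $J=B\cap M$ is an ideal contained in $I$. Let $E$ be as in Theorem~\ref{thm:cstar}. For $x\in I$ we have $E(ux)\in J^{**}$, so
\[
\|x+J\|=\|E(x-ux)(1-z_J)\|\le\|1-u\|\,\|x\|\;.
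\]
The quotient map $I\to I/J$ therefore has norm less than $1$, which forces $J=I$. Hence $uI=MJ\subset B$. Such unitaries span a dense subspace of $C$, because $h=\lim_{t\to0}(\exp(ith)-1)/(it)$ for self-adjoint $h$. So $cI\subset B$ for all $c\in C$.

Now suppose that $F$ exists and that all virtual commutants are trivial. Let $M$ be a slice, let $m_i,n_i\in M$, and put $x=\sum_im_in_i^*$ and $y=\sum_iF(m_i)n_i^*\in M^*$. Since $n_i^*y^*\in B$ we have $yy^*=F(xy^*)$, so $\|y\|\le\|x\|$. Thus $x\mapsto y$ extends to a virtual commutant on the ideal $MM^*$. Its triviality gives $F(M)M^*\subset B\cap M^*=B\cap M$. As $M=MM^*M$, we get $F(M)\subset(B\cap M)M\subset M$. Any $c\in B\cap\V X$ therefore satisfies $c=F(c)\in\V_{M\in X}(B\cap M)$, which is \eqref{eq:cdist}.
\end{proof}

The ideals of $A$ are the two-sided elements of $\Max A$, so the following conditions involve nothing but the involutive quantale $\Max A$.

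\begin{corollary}\label{cor:cartan}
A sub-C*-algebra $B\subset A$ is Cartan if and only if it is localic and there is a join of slices $N$ such that $B\cap N=0$, $B\vee N=A$, and $N$ contains no nonzero ideal of $A$.
\end{corollary}

\begin{proof}
Suppose that $B$ is localic and that $N$ exists. Then $A_B=A$, so $B$ contains an approximate unit of $A$ and its normalizers span a dense subspace. The virtual commutants are trivial by Theorem~\ref{thm:virtual}. The contraction $E$ of Theorem~\ref{thm:cstar} vanishes on $N$, so it is a conditional expectation onto $B$ with kernel $N$. The set $\{a\in A\st E(a^*a)=0\}$ is the image under $\pi$ of an ideal contained in $\ker E_0$. It is thus an ideal contained in $N$, so it is zero and $E$ is faithful.

Conversely, let $B$ be Cartan, with faithful expectation $F$. Each normalizer $n$ lies in the slice spanned by $BnB$, so $A_B=A$. By Theorem~\ref{thm:virtual}, $B$ is localic and $\mathrm{id}-F$ maps each slice $M$ onto the slice $M\cap\ker F$. Hence $N=\ker F$ is a join of slices and a complement of $B$. It contains no nonzero ideal because $F$ is faithful.
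\end{proof}

In the absence of a conditional expectation, triviality of the virtual commutants does not make $B$ localic.

\begin{example}
Let $u_g$, for $g\in S_3$, be the $3\times3$ permutation matrices. Let $A$ consist of the continuous functions $a:[0,1]\to M_3(\mathbb C)$ such that $a(0)$ lies in the span of the $u_g$, and let $B$ consist of the diagonal functions in $A$. These take scalar values at $0$. The subalgebra $B$ is maximal abelian, so its virtual commutants are trivial, and the slices $u_gB$ span $A$. The identity $\sum_g\operatorname{sgn}(g)u_g=0$ shows that $1\in\V_{g\ne1}u_gB$. On the other hand, every element of $B\cap u_gB$ with $g\ne1$ vanishes at $0$. So \eqref{eq:cdist} fails, and $B$ is not localic.
\end{example}

\end{document}
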